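\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}

\title[Cyclic vectors for simple groups]{Cyclic vectors for Frobenius modules and difference equations with simple structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the Bruhat cells of an almost simple group which provide a normal form for Frobenius modules over arbitrary fields. The cell of $w$ does so if and only if every twisted conjugacy class of the Weyl group has an element below $w$ in the Bruhat order. In particular, the cyclic vector theorem holds only in split type $A$, and in most other types only the open cell provides a normal form. As an application, we show that the Galois extensions built from Steinberg's cross-section are not generic outside type $A$, and we compute, up to a divisor of the order of the Weyl group, the gcd of the degrees of the extensions over which a given cell can be reached. We also prove that the same criterion governs difference equations in characteristic zero, where counterexamples already occur among Mahler systems in one variable.
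\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The cyclic vector theorem says that a linear system of differential, difference or Frobenius equations is equivalent to a single scalar equation, that is, to a system given by a companion matrix. In the Frobenius case, the scalar equations are the additive polynomials of Ore \cite{Ore}, see \cite{Mat}. For difference equations, see \cite{HS}. When $\mathrm{GL}_n$ is replaced by a reductive group, companion matrices are replaced by the Bruhat cell of a Coxeter element, which contains Steinberg's cross-section \cite{St}. Albert and Maier \cite{AM} used Frobenius modules of this shape to realize the classical and most of the exceptional finite groups of Lie type as Galois groups. For $q$-difference equations, the systems of this shape are the $q$-opers of \cite{FKSZ}. In the differential setting, the cyclic vector theorem is known to extend to all reductive groups over the punctured disc by Frenkel and Zhu \cite{FZ}, and for irreducible connections on curves by Arinkin \cite{Ar}. This raises the question of whether it extends to Frobenius modules and to difference equations and, if not, of which Bruhat cells can replace the Coxeter cell. We have not found an answer in the literature, and we give one here.

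Let $G$ be an almost simple group over $k=\overline{\mathbb F_q}$, with a Frobenius morphism $F$, an $F$-stable Borel subgroup $B$ and Weyl group $W$. Write $\phi$ for the automorphism of $W$ induced by $F$. A Frobenius module over a field $K\supseteq k$ is given by an element $g\in G(K)$, and a change of basis replaces $g$ by $h^{-1}gF(h)$ with $h\in G(K)$. We say that $g$ \textit{has a form of type $w$} if some change of basis brings it into $BwB$.

Our main result, Theorem \ref{thm:main}, shows that every $g$ over every field has a form of type $w$ if and only if
\begin{equation}\label{eq:star}
    \text{every $\phi$-conjugacy class of $W$ contains an element $v\leq w$.} \tag{$*$}
\end{equation}
This holds for all $q$. When $q$ exceeds the number of roots, the counterexamples can be defined over $k(t)$. A Coxeter element satisfies \eqref{eq:star} only in split type $A$. In types $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$, $G_2$, ${}^2A_n$, ${}^2D_{2n+1}$ and ${}^2E_6$, the longest element is the only one to satisfy it, see Corollary \ref{cor:types}. Some special cases of the failure can be seen by counting parameters. For instance, for odd $q$ the group $\mathrm{Sp}_{2n}(\mathbb F_q)$ contains a product of $n$ quaternion groups, so its essential dimension is at least $2n$ by \cite{KM}. Our argument is of a different nature, and it gives no new lower bound on essential dimension.

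The proof occupies Section \ref{sec:proof}. Forms of type $w$ correspond to rational points on a twisted Deligne--Lusztig variety. We show that the density of these points is preserved, in both directions, by the reduction steps of Deligne and Lusztig \cite{DL}. The results of Geck, Pfeiffer, Kim and He on elements of minimal length then connect every element satisfying \eqref{eq:star} to the longest element. The equivalence relation on $W$ which appears here is the one underlying the cocenter of the $0$-Hecke algebra, see \cite{He15}. For the converse, we apply the fixed point method of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY} to a finite maximal torus. The general relation between versality and points on twisted varieties is explained in \cite{DR}.

Our first application concerns Galois extensions with group $G^F$. Corollary \ref{cor:generic} shows that the family parametrized by Steinberg's cross-section is not generic outside split type $A$. To measure the failure, let $i(w)$ be the gcd of the degrees of the extensions of $k(G)$ over which the generic point of $G$ has a form of type $w$. Denoting by $T_v$ a maximal torus of type $v$, we prove in Theorem \ref{thm:index} that
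\begin{equation}\label{eq:starstar}
    m(w) \ \big|\ i(w) \ \big|\ |W|\,m(w), \qquad \text{where } m(w)=\frac{\lcm_{v\in W}|T_v^F|}{\lcm_{v\leq w}|T_v^F|}. \tag{$**$}
\end{equation}
We also describe exactly which Frobenius modules over a field of Laurent series have a form of type $w$. This is the subject of Section \ref{sec:galois}.

Our second application concerns difference equations. Theorem \ref{thm:difference} shows that, for split $G$, condition \eqref{eq:star} is necessary and sufficient for the existence of forms of type $w$ over all difference fields of characteristic zero whose endomorphism has infinite order. The counterexamples are Mahler systems. In particular, the analogue of Arinkin's theorem for the operator $z\mapsto z^b$ on $\mathbb C(z)$ is false outside type $A$ as soon as $b$ exceeds the number of roots.

\section{Frobenius modules and Deligne--Lusztig varieties}\label{sec:notation}

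Let $q$ be a power of a prime $p$ and let $k=\overline{\mathbb F_q}$. Let $G$ be a connected almost simple group of rank $r$ over $k$, and let $F$ be the Frobenius morphism of an $\mathbb F_q$-structure on $G$. Until Section \ref{sec:difference}, all fields contain $k$.

\subsection{The Weyl group and maximal tori}

Fix an $F$-stable Borel subgroup $B$, with unipotent radical $U$, and an $F$-stable maximal torus $T\subset B$. Let $X^*$ be the character group of $T$ and let $R\subset X^*$ be the set of roots. Write $\ell$ for the length function of $W$, $\leq$ for its Bruhat order and $w_0$ for its longest element. We endow $X^*\otimes\mathbb R$ with the invariant scalar product for which long roots have squared length $2$. Then $F$ acts on $X^*$ by $q\phi^{-1}$, where $\phi$ is an isometry of finite order $\delta$ permuting the simple roots. We also write $\phi$ for the induced automorphism of $W$.

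By a \textit{class} we mean an orbit of $W$ for the action $v\mapsto x^{-1}v\phi(x)$. A class is \textit{elliptic} if it meets no proper $\phi$-stable standard parabolic subgroup of $W$. Equivalently, $v\phi$ fixes no nonzero vector for $v$ in the class. A \textit{Coxeter element} is a product of one simple reflection from each $\phi$-orbit, and its class is elliptic. An element is \textit{minimal} if it has minimal length in its class. A \textit{simple conjugation} is an operation $w\mapsto sw\phi(s)$ with $s$ a simple reflection.

We use the following results. See \cite{GP} Theorems 3.2.7 and 3.2.9 for $\phi=1$, and \cite{GKP}, \cite{He07} Section 7 and \cite{HN} in general.

\begin{theorem}\label{thm:minimal}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
    \item Every element of $W$ can be brought to a minimal element by a sequence of simple conjugations, none of which increases the length.
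    \item If a minimal element lies in no proper $\phi$-stable standard parabolic subgroup, then its class is elliptic.
    \item Two minimal elements of the same elliptic class are related by a sequence of simple conjugations preserving the length.
\end{enumerate}
\end{theorem}

Let $\mathcal B$ be the variety of Borel subgroups of $G$. We write $\pos(B_1,B_2)\in W$ for relative position, and $h\cdot B_1$ for the conjugation action. The condition $\pos(B_1,B_2)\leq w$ is closed. If $\ell(xy)=\ell(x)+\ell(y)$, then $\pos(B_1,B_3)=xy$ if and only if there is some $B_2$ with $\pos(B_1,B_2)=x$ and $\pos(B_2,B_3)=y$. This $B_2$ is unique and depends regularly on $(B_1,B_3)$. For a simple reflection $s$, the \textit{$s$-line} through $B_1$ is the projective line of all $B_2$ with $\pos(B_1,B_2)\leq s$.

For each $v\in W$, we choose an $F$-stable maximal torus $T_v$ contained in a Borel subgroup $B'$ with $\pos(B',F(B'))=v$. As $B'$ runs over all the Borel subgroups containing $T_v$, the element $\pos(B',F(B'))$ runs over the class of $v$. The group $T_v^F$ has order prime to $p$, and its character group is identified with
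\begin{equation}\label{eq:characters}
    X^*/(q\theta-1)X^*, \qquad \theta=(v\phi)^{-1},
\end{equation}
compatibly with the roots. For all of this, see \cite{DL} Sections 1 and 5.

\subsection{Frobenius modules}

Two elements $g,g'\in G(K)$ are \textit{equivalent} if $g'=h^{-1}gF(h)$ for some $h\in G(K)$.

\begin{definition}
    An element $g\in G(K)$ \textit{has a form of type $w$} if it is equivalent to a $K$-point of $BwB$. It \textit{has a form of type at most $w$} if it has a form of type $v$ for some $v\leq w$.
\end{definition}

Let $\Phi$ be the endomorphism $B'\mapsto g\cdot F(B')$ of $\mathcal B_K$. It is bijective on geometric points, and it transforms relative positions by $\phi$. We define the $K$-variety
\begin{equation*}
    X_g(w)\coloneqq\{B'\in\mathcal B_K\mid \pos(B',\Phi(B'))=w\}.
\end{equation*}
For $g=1$, this is the Deligne--Lusztig variety $X(w)$. We have $h\cdot B\in X_g(w)$ if and only if $h^{-1}gF(h)\in BwB$. Since $G(K)$ acts transitively on $\mathcal B(K)$, the element $g$ has a form of type $w$ if and only if $X_g(w)(K)\neq\emptyset$.

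The Lang map $\mathcal L(h)=h^{-1}F(h)$ is a finite \'etale $G^F$-torsor over $G$. Choose $h\in G(K^{\mathrm{sep}})$ with $\mathcal L(h)=g$, and let $L=K(h)$. This is a Galois extension of $K$, and $\rho(\gamma)\coloneqq\gamma(h)h^{-1}$ defines an injective antihomomorphism $\Gal(L/K)\to G^F$. We call its image $H_g$ the \textit{monodromy group} of $g$. The action of $h$ carries $\Phi$ to $F$, so that $X_g(w)$ becomes isomorphic to $X(w)$ over $L$. In particular, $X_g(w)$ is smooth of pure dimension $\ell(w)$, and $B'\mapsto h\cdot B'$ gives a bijection
\begin{equation}\label{eq:twist}
    X_g(w)(K)\xrightarrow{\sim}\{B''\in X(w)(L)\mid \forall\gamma\in\Gal(L/K),\ \gamma(B'')=\rho(\gamma)\cdot B''\}.
\end{equation}

We denote by $\xi\in G(k(G))$ the generic point of $G$. Its monodromy group is $G^F$, because $G$ is connected.

\begin{lemma}\label{lem:moving}
    Let $G^\circ$ be a dense open subset of $G$. Every $g\in G(K)$ is equivalent to an element of $G^\circ(K)$.
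\end{lemma}

\begin{proof}
The morphism $h\mapsto h^{-1}gF(h)$ from $G_K$ to itself is surjective by Lang's theorem. The inverse image of $G^\circ$ is therefore a nonempty open subset. It has a $K$-point, since $G_K$ is rational and $K$ is infinite.
\end{proof}

\subsection{The main theorem}

We write $K_n\coloneqq k(\!(t_1)\!)\cdots(\!(t_n)\!)$.

\begin{theorem}\label{thm:main}
    For $w\in W$, the following conditions are equivalent.
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item For every field $K$, every $g\in G(K)$ has a form of type $w$.
        \item The generic point $\xi$ has a form of type $w$.
        \item Every $g\in G(K_r)$ has a form of type at most $w$.
        \item Every class of $W$ contains an element $v\leq w$.
    \end{enumerate}
    If $q>|R|$, they are also equivalent to the following condition.
    \begin{enumerate}[label=\textup{(\roman*)},start=5]
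        \item Every $g\in G(k(t))$ has a form of type at most $w$ over $k(\!(t)\!)$.
    \end{enumerate}
\end{theorem}

Condition (iv) is easy to make explicit. Recall that $w_0\phi=-1$ exactly in the types $A_1$, ${}^2A_n$, $B_n$, $C_n$, $D_{2n}$, ${}^2D_{2n+1}$, ${}^2E_6$, $E_7$, $E_8$, $F_4$ and $G_2$.

\begin{corollary}\label{cor:types}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
    \item If $w_0\phi=-1$, then only $w=w_0$ satisfies the conditions of Theorem \ref{thm:main}.
    \item In the remaining types, the least length of an element satisfying them is
    \begin{equation*}
        \begin{array}{c|c|c|c}
            A_n & D_n\ (n\text{ odd}),\ {}^2D_n\ (n\text{ even}) & {}^3D_4 & E_6\\ \hline
            n & n^2-3n+3 & 8 & 24
        \end{array}
    \end{equation*}
    \item A Coxeter element satisfies them if and only if $(G,F)$ is split of type $A$.
\end{enumerate}
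\end{corollary}

Let us illustrate the obstruction with $G=\mathrm{Sp}_{2n}$, $n\geq2$. If $g$ has a Coxeter form, then $\omega(x,gF(x))=0$ for some nonzero vector $x$, where $\omega$ is the symplectic form. When $g$ is block diagonal with blocks $\left(\begin{smallmatrix}0&t_i\\-t_i^{-1}&0\end{smallmatrix}\right)$, this equation reads
\begin{equation*}
    \sum_{i=1}^n\left(t_i^{-1}x_i^{q+1}+t_iy_i^{q+1}\right)=0.
\end{equation*}
It has no nonzero solution over $K_n$, because its coefficients have distinct valuations modulo $q+1$. In the situation of (a), the proof will produce an element $g$ for which $\Phi$ sends every $K$-rational Borel subgroup to an opposite one. Automorphisms of buildings with this property are studied in \cite{DPV}.

Some hypothesis on $q$ is needed in (v). For $\mathrm{Sp}_4$ and $q=2$, the expression $\omega(x,gF(x))$ is a cubic form in four variables, so it has a nontrivial zero over $k(t)$ by Tsen's theorem. An isotropic plane containing $x$ and $gF(x)$ then gives a form of type at most a Coxeter element.

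\section{Rational points on twisted Deligne--Lusztig varieties}\label{sec:proof}

\subsection{Elementary moves in the Weyl group}

Let $s$ be a simple reflection and let $y\in W$ satisfy $sy>y$. We call the passage from
\begin{equation}\label{eq:move}
    w=sy \qquad\text{to}\qquad w'=\max(y,y\phi(s))
\end{equation}
an \textit{elementary move}, and we write $\approx$ for the equivalence relation generated by these moves. Let $\Sigma(w)$ be the set of classes containing an element $v\leq w$.

\begin{lemma}\label{lem:sigma}
    If $w\approx w'$, then $\Sigma(w)=\Sigma(w')$.
\end{lemma}

\begin{proof}
We may assume that $w$ and $w'$ are as in \eqref{eq:move}. By the lifting property of the Bruhat order, $x\leq x'$ implies $\min(x,sx)\leq\min(x',sx')$ and $\max(x,sx)\leq\max(x',sx')$, and likewise for multiplication on the right.

Let $v\leq w$. If $sv>v$, then $v\leq y\leq w'$. If $sv<v$, then $sv\leq y$, and hence $sv\phi(s)\leq\max(y,y\phi(s))=w'$. Thus $\Sigma(w)\subseteq\Sigma(w')$. The reverse inclusion is clear if $w'=y$. If $w'=y\phi(s)>y$, it follows from the same argument with left and right exchanged.
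\end{proof}

\begin{lemma}\label{lem:to-minimal}
    Elements related by a simple conjugation preserving the length are equivalent for $\approx$. Every element of $W$ is equivalent to a minimal element.
\end{lemma}

\begin{proof}
Let $w'=sw\phi(s)\neq w$ have the same length as $w$. By the exchange condition, we have $sw<w$ or $w\phi(s)<w$. In the first case, passing from $w$ to $w'$ is an elementary move with $y=sw$. In the second case, passing from $w'$ to $w$ is an elementary move with $y=w\phi(s)$.

If $w$ is not minimal, then Theorem \ref{thm:minimal}(a) gives $w_1\approx w$ of the same length and $s$ such that $\ell(sw_1\phi(s))=\ell(w_1)-2$. An elementary move takes $w_1$ to the shorter element $sw_1$, and we conclude by induction on the length.
\end{proof}

From now on, we fix a minimal element $u$ with $u\approx w_0$.

\begin{proposition}\label{prop:top}
    The class of $u$ is elliptic, and $\ell(u)$ is the largest length of a minimal element. For $w\in W$, the following conditions are equivalent.
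    \begin{enumerate}[label=\textup{(\alph*)}]
        \item $w\approx w_0$.
        \item $\Sigma(w)$ is the set of all classes.
        \item $\Sigma(w)$ contains the class of $u$.
    \end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sigma}, (a) implies (b), which implies (c). In particular, every class has an element below $u$, which proves the assertion on $\ell(u)$. Since some class is elliptic, $u$ lies in no proper $\phi$-stable standard parabolic subgroup. Its class is therefore elliptic by Theorem \ref{thm:minimal}(b).

Assume (c), and choose a minimal element $u'\approx w$. By Lemma \ref{lem:sigma}, there is an element $v\leq u'$ in the class of $u$. We have
\begin{equation*}
    \ell(u)\leq\ell(v)\leq\ell(u')\leq\ell(u),
\end{equation*}
so $u'=v$ is a minimal element of the class of $u$. Theorem \ref{thm:minimal}(c) and Lemma \ref{lem:to-minimal} give $u'\approx u$, which proves (a).
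\end{proof}

\subsection{Density of rational points}

The geometric constructions in the next proof are those of \cite{DL}, proof of Theorem 1.6.

\begin{proposition}\label{prop:density}
    Let $g\in G(K)$. If $w\approx w_0$, then $X_g(w)(K)$ is Zariski dense in $X_g(w)$.
\end{proposition}

\begin{proof}
The variety $X_g(w_0)$ is open in the rational variety $\mathcal B_K$, so its $K$-points are dense. It is therefore enough to show that, for $w$ and $w'$ as in \eqref{eq:move}, the $K$-points are dense in $X_g(w)$ if and only if they are dense in $X_g(w')$. For $B'\in X_g(w)$, let $\pi(B')$ be the unique Borel subgroup such that
\begin{equation*}
    \pos(B',\pi(B'))=s,\qquad \pos(\pi(B'),\Phi(B'))=y.
\end{equation*}
This defines a $K$-morphism $\pi:X_g(w)\to\mathcal B_K$, and we have $\pos(\Phi(B'),\Phi(\pi(B')))=\phi(s)$.

Suppose first that $w'=y\phi(s)>y$. Then $\pi$ takes values in $X_g(w')$. For $B''\in X_g(w')$, let $\pi'(B'')$ be the unique Borel subgroup such that
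\begin{equation*}
    \pos(B'',\pi'(B''))=y,\qquad\pos(\pi'(B''),\Phi(B''))=\phi(s).
\end{equation*}
This defines a $K$-morphism $\pi':X_g(w')\to X_g(\phi(w))$ with $\pi'\circ\pi=\Phi$, so $\pi'$ is surjective. The morphism $\pi$ is surjective as well, since a geometric point $B''$ is the image of $\Phi^{-1}(\pi'(B''))$. We obtain surjective $K$-morphisms
\begin{equation*}
    X_g(w)\xrightarrow{\pi}X_g(w')\xrightarrow{\pi'}X_g(\phi(w))\xrightarrow{\Phi^{\delta-1}}X_g(w).
\end{equation*}
Density of $K$-points passes from the source of a surjective morphism to its target, which settles this case.

Suppose now that $y\phi(s)<y$, so that $w'=y$. Then $\pi$ takes values in $X_g(y)\cup X_g(y\phi(s))$, and $X^\circ\coloneqq\pi^{-1}(X_g(y))$ is open in $X_g(w)$. The fibres of $\pi$ are contained in $s$-lines. Hence the complement of $X^\circ$ has dimension at most $\ell(y\phi(s))+1=\ell(w)-1$, and $X^\circ$ is dense.

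Let $E$ be the variety of pairs $(B'',B')$ with $B''\in X_g(y)$ and $B'$ on the $s$-line through $B''$. It is a Zariski locally trivial $\mathbb P^1$-bundle over $X_g(y)$. Since $K$ is infinite, its $K$-points are dense if and only if those of $X_g(y)$ are dense. Consider the open subset
\begin{equation*}
    E^\circ\coloneqq\{(B'',B')\in E\mid B'\neq B'',\ \pos(B'',\Phi(B'))=y\}.
\end{equation*}
On the $\phi(s)$-line through $\Phi(B'')$, one point is in position $y\phi(s)$ from $B''$ and all the others are in position $y$. Thus $E^\circ$ omits two points of each geometric fibre, and it is dense in $E$. Finally, the second projection is an isomorphism $E^\circ\to X^\circ$, with inverse $B'\mapsto(\pi(B'),B')$. This settles the second case.
\end{proof}

\subsection{Fixed points of finite tori}

The next proposition is an instance of the going down argument of \cite{RY}.

\begin{proposition}\label{prop:fixed}
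    Let $K$ be a finite extension of some $K_n$, and let $g\in G(K)$ have a form of type at most $w$. Then $H_g$ is contained in a Borel subgroup $B_0\in\mathcal B(k)$ with $\pos(B_0,F(B_0))\leq w$.
\end{proposition}

\begin{proof}
The field $K_n$ is henselian for its valuation with value group $\mathbb Z^n$ and residue field $k$. This valuation extends uniquely to $L$. Hence $\Gal(L/K)$ preserves the valuation ring of $L$, and it acts trivially on the residue field $k$.

By \eqref{eq:twist}, there is a point $B''\in\mathcal B(L)$ with $\pos(B'',F(B''))\leq w$ and $\gamma(B'')=\rho(\gamma)\cdot B''$ for all $\gamma$. Since $\mathcal B$ is proper, $B''$ has a reduction $B_0\in\mathcal B(k)$. Reducing the two conditions gives $\pos(B_0,F(B_0))\leq w$ and $B_0=\rho(\gamma)\cdot B_0$. We conclude because a Borel subgroup is its own normalizer.
\end{proof}

\begin{lemma}\label{lem:monodromy}
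    Let $S$ be an $F$-stable maximal torus.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item There is an element $g\in S(K_r)$ with monodromy group $S^F$.
        \item For every $a\in S^F$, there is an element $g\in S(k(t))$ whose monodromy group over $k(\!(t)\!)$ is generated by $a$.
    \end{enumerate}
\end{lemma}

\begin{proof}
For (a), identify the coordinate ring of $S$ with $k[t_1^{\pm1},\ldots,t_r^{\pm1}]$, and let $g$ be the resulting point of $S(K_r)$. The Lang isogeny of $S$ corresponds to an inclusion of lattices $\mathbb Z^r\subseteq\Lambda$ of index $|S^F|$. Taking $h$ in $S$, we have $H_g\subseteq S^F$, and $L$ is obtained by adjoining the monomials $t^\lambda$ for $\lambda\in\Lambda$. The value group of $L$ contains $\Lambda$, so $[L:K_r]\geq|S^F|$ and $H_g=S^F$.

For (b), let $m$ be the order of $a$. Write $a=\mu(\zeta)$, where $\mu$ is a cocharacter of $S$ and $\zeta$ is a primitive $m$-th root of unity. Let $z^m=t$ and $h=\mu(z)$. The substitution $z\mapsto\zeta z$ sends $h$ to $ah$, so it fixes $g=\mathcal L(h)$. This element has the required properties.
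\end{proof}

It remains to check that the finite torus $T_u^F$ is large enough to determine $T_u$. We state the lemma for an arbitrary integer, in view of Section \ref{sec:difference}.

\begin{lemma}\label{lem:roots}
    Let $b\geq2$ be an integer, let $\theta=(u\phi)^{-1}$, and let $A$ be the finite abelian group dual to $X^*/(b\theta-1)X^*$. Then no root is trivial on $A$. If $b>|R|$, then $A$ contains an element on which no root is trivial.
\end{lemma}

\begin{proof}
Let $x\in X^*$ be nonzero. Since $\theta$ is an isometry, we have
\begin{equation}\label{eq:norm}
    |(b\theta-1)x|^2=(b-1)^2|x|^2+b\,|\theta x-x|^2.
\end{equation}
Here $\theta x\neq x$, because the class of $u$ is elliptic. Moreover $|x|^2\geq1/2$, because the scalar product of $x$ with some long root is a nonzero integer. We claim that \eqref{eq:norm} is larger than $2$, so that no root belongs to $(b\theta-1)X^*$.

If $w_0\phi=-1$, then $\{w_0\}$ is a class. Thus $u=w_0$ and $\theta=-1$, and \eqref{eq:norm} equals $(b+1)^2|x|^2\geq9/2$. Otherwise, either $\phi=1$ and $R$ is simply laced, or $R$ has type $D_n$ with $n\geq4$. In the first case, $\theta x-x$ lies in the root lattice, so its squared length is at least $2$. In the second case, it lies in the weight lattice of $D_n$, so its squared length is at least $1$. In both cases, \eqref{eq:norm} is larger than $b\geq2$. This proves the claim.

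Let $m$ be the order of a root $\alpha$ as a character of $A$, and write $m\alpha=(b\theta-1)x$. By \eqref{eq:norm}, we have $2m^2>(b-1)^2/2$, that is, $m>(b-1)/2$. If $b>|R|$, the kernels of the $|R|/2$ positive roots therefore all have index larger than $|R|/2$ in $A$. They cannot cover $A$.
\end{proof}

\begin{lemma}\label{lem:borel}
    Let $A$ be a finite subgroup of a maximal torus $S$, on which no root is trivial. Every Borel subgroup containing $A$ contains $S$.
\end{lemma}

\begin{proof}
The identity component of the centralizer of $A$ is $S$. If $A\subset B_0$, then $A$ is a commutative group of semisimple elements of the connected solvable group $B_0$, so it lies in a maximal torus of $B_0$. This torus centralizes $A$, hence equals $S$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:top} and \ref{prop:density} show that (iv) implies (i), and (i) clearly implies (ii), (iii) and (v).

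Assume (ii). The change of basis for $\xi$ spreads out to a morphism $h:G^\circ\to G$ on a dense open subset, such that $h(x)^{-1}xF(h(x))\in BwB$ for all $x\in G^\circ$. Lemma \ref{lem:moving} then gives (i).

Assume (iii). By Lemma \ref{lem:monodromy}(a) and Proposition \ref{prop:fixed}, the group $T_u^F$ lies in a Borel subgroup $B_0$ with $\pos(B_0,F(B_0))\leq w$. By \eqref{eq:characters} and Lemmas \ref{lem:roots} and \ref{lem:borel}, we have $T_u\subset B_0$. Hence $\pos(B_0,F(B_0))$ lies in the class of $u$, and Proposition \ref{prop:top} gives (iv).

Assume finally (v) and $q>|R|$. Lemma \ref{lem:roots} provides an element $a\in T_u^F$ on which no root is trivial. The preceding argument applies to the group generated by $a$, using Lemma \ref{lem:monodromy}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
In case (a), the set $\{w_0\}$ is a class, so (iv) forces $w=w_0$.

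By Proposition \ref{prop:top}, the least length of an element satisfying (iv) is $\ell(u)$, which is the largest length of a minimal element of an elliptic class. These lengths are given in \cite{GP} Section 3.4 and Appendix B, in \cite{GKP}, and in \cite{He07} Section 7. In type $A_n$, the only elliptic class is the Coxeter class. In type $E_6$ the lengths are $6,8,12,14,24$, and in type ${}^3D_4$ they are $2,4,6,8$. In types $D_n$ and ${}^2D_n$, the elliptic classes correspond to the partitions $\lambda_1\geq\cdots\geq\lambda_j$ of $n$ with $j$ even and odd respectively, and the length is $n-j+2\sum_i(i-1)\lambda_i$. In the cases of the table, the partition $(1^n)$ is excluded, and the maximum $n^2-3n+3$ is attained at $(2,1^{n-2})$. This proves (b).

By (a) and (b), a Coxeter element is too short outside split type $A$. In split type $A$, the subwords of a Coxeter element realize all cycle types. This proves (c).
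\end{proof}

\section{Galois extensions with group \texorpdfstring{$G^F$}{G\^{}F}}\label{sec:galois}

\subsection{Generic extensions}

Let $Z$ be a subvariety of $G$. We say that the $G^F$-torsor $\mathcal L^{-1}(Z)\to Z$ is \textit{generic} if every $G^F$-torsor over a field $K$ is isomorphic to its fibre at some point of $Z(K)$. Steinberg's cross-section is contained in $BcB$ for a Coxeter element $c$, so the following corollary applies to it.

\begin{corollary}\label{cor:generic}
    Let $Z$ be contained in the closure of $BwB$, and assume that $w$ does not satisfy \eqref{eq:star}. Then $\mathcal L^{-1}(Z)\to Z$ is not generic. More precisely, the field extension $\mathcal L^{-1}(\xi)$ of $k(G)$, which has Galois group $G^F$, is not one of its fibres. This is the case when $w$ is a Coxeter element and $(G,F)$ is not split of type $A$.
\end{corollary}

\begin{proof}
Put $K=k(G)$, and suppose that $\mathcal L^{-1}(\xi)\simeq\mathcal L^{-1}(g)$ for some $g\in Z(K)$. Let $h$ and $h'$ be corresponding $K^{\mathrm{sep}}$-points of the two torsors. Then $\gamma(h)h^{-1}=\gamma(h')h'^{-1}$ for every Galois automorphism $\gamma$, so $x=h^{-1}h'$ belongs to $G(K)$. We have $x^{-1}\xi F(x)=g$, and therefore $\xi$ has a form of type $v$ for some $v\leq w$. By Theorem \ref{thm:main}, the element $v$ satisfies \eqref{eq:star}. Then so does $w$, a contradiction.
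\end{proof}

\subsection{Fields of Laurent series}

Choose a reduced expression $w=s_1\cdots s_l$ and put
\begin{equation*}
    \widetilde X_g(w)\coloneqq\{(B_0,\ldots,B_l)\in\mathcal B_K^{l+1}\mid \pos(B_{i-1},B_i)\leq s_i,\ B_l=\Phi(B_0)\}.
\end{equation*}
For $g=1$, this is the compactification $\widetilde X(w)$ of \cite{DL} Section 9, and in general it is a twisted form of it. Thus $\widetilde X_g(w)$ is smooth and projective, and it contains $X_g(w)$ as a dense open subset.

\begin{lemma}\label{lem:lift}
    Let $g\in G(K)$. If $H_g$ is contained in a Borel subgroup $B_0\in\mathcal B(k)$ with $\pos(B_0,F(B_0))\leq w$, then $\widetilde X_g(w)(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
The fibre of $\widetilde X(w)\to\mathcal B$ over $B_0$ is a nonempty projective variety. The connected solvable group $B_0\cap F(B_0)$ acts on it by conjugation, so it has a fixed point $x$ by Borel's theorem. This group contains $H_g$, since $F$ fixes $H_g$ pointwise. Consequently, $h^{-1}\cdot x$ is invariant under $\Gal(L/K)$, and it is a $K$-point of $\widetilde X_g(w)$.
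\end{proof}

\begin{theorem}\label{thm:local}
    Let $n\geq1$ and $g\in G(K_n)$. Then $g$ has a form of type $w$ if and only if $H_g$ is contained in a Borel subgroup $B_0\in\mathcal B(k)$ with $\pos(B_0,F(B_0))\leq w$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{prop:fixed}. If it holds, then the smooth variety $\widetilde X_g(w)$ has a $K_n$-point by Lemma \ref{lem:lift}. Since $K_n$ is complete for a discrete valuation, the implicit function theorem shows that the $K_n$-points are Zariski dense in the component containing this point. Some of them therefore lie in $X_g(w)$.
\end{proof}

For instance, a $p$-subgroup of $G^F$ lies in an $F$-stable Borel subgroup. Hence an element of $G(K_n)$ whose monodromy group is a $p$-group has a form of every type.

\subsection{The degree of the necessary extensions}

The integer $i(w)$ of the introduction is the index of $X_\xi(w)$, that is, the gcd of the degrees of its closed points. Put
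\begin{equation*}
    M(w)\coloneqq\lcm_{v\leq w}|T_v^F|,\qquad m(w)\coloneqq M(w_0)/M(w).
\end{equation*}

\begin{theorem}\label{thm:index}
    The integer $m(w)$ divides $i(w)$, and $i(w)$ divides $|W|\,m(w)$.
\end{theorem}

\begin{proof}
We first prove the upper bound. The index of a smooth variety equals that of any dense open subset, see \cite{GLL} Proposition 6.8. Hence $i(w)$ is also the index of $\widetilde X_\xi(w)$. For every subgroup $H\subseteq G^F$, there is an extension of $k(G)$ of degree $[G^F:H]$ over which $\xi$ has monodromy group $H$. We apply Lemma \ref{lem:lift} to $H=U^F$, and to $H=T_v^F$ for each $v\leq w$. This shows that $i(w)$ divides $|G^F|_{p'}$ and all the integers $|G^F|/|T_v^F|$ with $v\leq w$. It therefore divides
\begin{equation*}
    \frac{|G^F|_{p'}}{M(w)}=m(w)\,\gcd_{v\in W}\frac{|G^F|_{p'}}{|T_v^F|}.
\end{equation*}
By \cite{DL} Section 7, the trivial character of $G^F$ is the average of the virtual characters $R_{T_v}^1$ over $v\in W$, and $R_{T_v}^1$ has degree $\pm|G^F|_{p'}/|T_v^F|$. Evaluating at the identity shows that the gcd above divides $|W|$.

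For the lower bound, let $d$ be the degree of a closed point of $X_\xi(w)$, and let $S$ be any $F$-stable maximal torus. It is enough to prove that $|S^F|$ divides $d\,M(w)$. The varieties $X_g(w)$ are the fibres of a family over $G$. Our closed point spreads out to a subscheme of this family which is finite flat of degree $d$ over a dense open subset $G^\circ$. Let $g\in S(K_r)$ be as in Lemma \ref{lem:monodromy}(a). It is equivalent to an element of $G^\circ(K_r)$ by Lemma \ref{lem:moving}, so $X_g(w)$ carries a zero-cycle of degree $d$.

Let $K'$ be the residue field of a closed point of $X_g(w)$, and let $A\subseteq S^F$ be the monodromy group of $g$ over $K'$. The index $[S^F:A]$ divides $[K':K_r]$. By Proposition \ref{prop:fixed}, the group $A$ fixes a point $B_0\in X(v)$ for some $v\leq w$. It then acts on the fibre over $B_0$ of the Deligne--Lusztig covering of $X(v)$, which is a $G^F$-equivariant $T_v^F$-torsor, see \cite{DL} Section 1. This gives a homomorphism $A\to T_v^F$ whose kernel lies in the unipotent radical of $B_0$. Since $A$ has order prime to $p$, the homomorphism is injective. Thus $|S^F|$ divides $[K':K_r]\,M(w)$. Summing over the points of the zero-cycle, we find that $|S^F|$ divides $d\,M(w)$.
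\end{proof}

\begin{remark}
    For a Coxeter element $c$, Theorem \ref{thm:index} gives $i(c)=q+1$ in type $B_2$, up to a power of $2$. It gives $i(c)=(q+1)(q^2+q+1)$ in type $G_2$, up to powers of $2$ and $3$.
\end{remark}

\section{Difference equations}\label{sec:difference}

In this section, $G$ is a split almost simple group of rank $r$ over $\mathbb Q$, with a split maximal torus $T$ contained in a Borel subgroup $B$. We take $\phi=1$, so that classes are ordinary conjugacy classes. We keep the minimal element $u\approx w_0$ of Proposition \ref{prop:top}.

\subsection{The criterion}

By a \textit{difference field} we mean a field $K$ of characteristic zero with an endomorphism $\sigma$ such that $\sigma^n\neq\mathrm{id}$ for all $n\geq1$. An element $g\in G(K)$ has a form of type $w$ if $h^{-1}g\sigma(h)\in BwB$ for some $h\in G(K)$. Put $\Phi(B')=g\cdot\sigma(B')$ for $B'\in\mathcal B(K)$. As before, $g$ has a form of type $w$ if and only if $\pos(B',\Phi(B'))=w$ for some $B'\in\mathcal B(K)$. For an integer $b\geq2$, we denote by $\mathcal M_{n,b}$ the \textit{Mahler field} $\mathbb C(z_1,\ldots,z_n)$, with the $\mathbb C$-linear endomorphism $\sigma(z_i)=z_i^b$.

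\begin{theorem}\label{thm:difference}
    Let $w\in W$ and $b\geq2$. The following conditions are equivalent.
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item Over every difference field $K$, every $g\in G(K)$ has a form of type $w$.
        \item Every $g\in G(\mathcal M_{r,b})$ has a form of type at most $w$.
        \item Every conjugacy class of $W$ contains an element $v\leq w$.
    \end{enumerate}
    If $b>|R|$, one may replace $\mathcal M_{r,b}$ by $\mathcal M_{1,b}$ in \textup{(ii)}.
\end{theorem}

Since $\Phi$ is no longer a morphism of varieties, the density statement of Proposition \ref{prop:density} has to be replaced by one for the orbits of $\Phi$.

\subsection{Density of orbits}

Fix a difference field $K$ and $g\in G(K)$.

\begin{lemma}\label{lem:dedekind}
    Let $Y$ be either $\mathcal B$ or $\mathbb P^1$. For every $n$, the points $(x,\sigma(x),\ldots,\sigma^n(x))$ with $x\in Y(K)$ are Zariski dense in $Y_K^{n+1}$.
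\end{lemma}

\begin{proof}
Since $Y$ contains a dense affine space defined over $\mathbb Q$, it is enough to treat $Y=\mathbb A^1$. The embeddings $1,\sigma,\ldots,\sigma^n$ are distinct. By Dedekind's lemma, the points in question form a $\mathbb Q$-subspace which spans $K^{n+1}$ over $K$. It contains the $\mathbb Q$-span of a basis, which is Zariski dense.
\end{proof}

For $n\geq1$, let $Z_n(w)$ be the $K$-variety of sequences $(B_0,\ldots,B_n)$ with $\pos(B_{i-1},B_i)=w$ for all $i$. It is irreducible, being an iterated bundle of affine spaces over $\mathcal B_K$. Let $D_n(w)\subseteq Z_n(w)(K)$ be the set of its points of the form $(B',\Phi(B'),\ldots,\Phi^n(B'))$.

\begin{proposition}\label{prop:orbits}
    If $w\approx w_0$, then $D_n(w)$ is Zariski dense in $Z_n(w)$ for every $n\geq1$.
\end{proposition}

\begin{proof}
Say that $w$ is \textit{good} if the conclusion holds. Each $\Phi^i$ is the composite of $\sigma^i$ with the action of an element of $G(K)$, and $Z_n(w_0)$ is open in $\mathcal B_K^{n+1}$. Hence $w_0$ is good by Lemma \ref{lem:dedekind}. Let $w=sy$ and $w'$ be as in \eqref{eq:move}. We must show that $w$ is good if and only if $w'$ is good. Given $(B_i)\in Z_{n+1}(w)$, define $B_0',\ldots,B_n'$ by
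\begin{equation*}
    \pos(B_i,B_i')=s,\qquad\pos(B_i',B_{i+1})=y.
\end{equation*}
If $(B_i)\in D_{n+1}(w)$, then $B_i'=\Phi^i(B_0')$ by uniqueness.

Suppose that $w'=ys>y$. Then $(B_i)\mapsto(B_i')$ is a surjective morphism $Z_{n+1}(w)\to Z_n(w')$ which sends $D_{n+1}(w)$ into $D_n(w')$. Thus $w'$ is good if $w$ is good. The factorization $w'=ys$ gives in the same way a surjective morphism $Z_{n+1}(w')\to Z_n(w)$, and hence the converse.

Suppose that $ys<y$, so that $w'=y$. Let $E_n$ be the variety of sequences $(B_i,B_i')_{0\leq i\leq n}$ such that $(B_i')\in Z_n(y)$ and $B_i$ lies on the $s$-line through $B_i'$. It is a $(\mathbb P^1)^{n+1}$-bundle over $Z_n(y)$. Let $E_n^\circ$ be the dense open subset where $B_i\neq B_i'$ for all $i$, and $\pos(B_i',B_{i+1})=y$ for all $i<n$. We have morphisms
\begin{equation*}
    Z_{n+1}^\circ\xrightarrow{\alpha}E_n^\circ\xrightarrow{\beta}Z_n(w),\qquad \alpha((B_i))=(B_i,B_i')_{i\leq n},\quad\beta((B_i,B_i'))=(B_i),
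\end{equation*}
where $Z_{n+1}^\circ\subseteq Z_{n+1}(w)$ is the open subset on which $(B_i')\in Z_n(y)$. The morphism $\alpha$ is surjective, since one may take for $B_{n+1}$ any Borel subgroup in position $y$ from $B_n'$. In particular, $Z_{n+1}^\circ$ is nonempty, hence dense. The composite $\beta\circ\alpha$ forgets the last term, so $\beta$ is dominant.

If $w$ is good, then $\alpha(D_{n+1}(w)\cap Z_{n+1}^\circ)$ is dense in $E_n$. Its projection to $Z_n(y)$ is dense and is contained in $D_n(y)$, so $y$ is good. Conversely, assume that $y$ is good. Consider the points $(\Phi^i(B_0),\Phi^i(B_0'))_i$ of $E_n$, where $\pos(B_0',\Phi(B_0'))=y$ and $B_0$ is a $K$-point of the $s$-line through $B_0'$. By Lemma \ref{lem:dedekind}, they are dense in each fibre over $D_n(y)$, and hence in $E_n$. Those which lie in $E_n^\circ$ are sent by $\beta$ to a dense subset of $Z_n(w)$ contained in $D_n(w)$. Thus $w$ is good.
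\end{proof}

\subsection{Mahler systems}

\begin{proof}[Proof of Theorem \ref{thm:difference}]
Propositions \ref{prop:top} and \ref{prop:orbits} show that (iii) implies (i), and (i) clearly implies (ii).

Assume (ii). Choose a representative $\dot u\in N_G(T)(\mathbb Q)$ of $u$. Consider the isogeny $\lambda(x)=x^{-1}\dot u\,x^b\,\dot u^{-1}$ of $T_{\mathbb C}$, and let $A$ be its kernel. The character group of $A$ is $X^*/(bu^{-1}-1)X^*$, so no root is trivial on $A$ by Lemma \ref{lem:roots}. Let $L=\mathbb C(T)$, with $\sigma$ induced by $x\mapsto x^b$, and let $\tau\in T(L)$ be the generic point. The group $A$ acts on $L$ by translations. Its fixed field $K=\lambda^*\mathbb C(T)$ is stable under $\sigma$ and is isomorphic to $\mathcal M_{r,b}$. Put
\begin{equation*}
    g\coloneqq\lambda(\tau)\dot u=\tau^{-1}\dot u\,\sigma(\tau)\in G(K).
\end{equation*}
By assumption, there is a point $B'\in\mathcal B(K)$ with $\pos(B',g\cdot\sigma(B'))\leq w$. Then $B''=\tau\cdot B'$ satisfies
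\begin{equation}\label{eq:mahler}
    \pos(B'',\dot u\cdot\sigma(B''))\leq w,\qquad\forall a\in A,\quad a^*(B'')=a\cdot B''.
\end{equation}
Choose a total order on the group $X^*$, and give $L$ the valuation which sends a Laurent polynomial to its least exponent. Its residue field is $\mathbb C$. Both $\sigma$ and the elements of $A$ preserve the valuation ring and act trivially on the residue field. By \eqref{eq:mahler}, the reduction $B_0\in\mathcal B(\mathbb C)$ of $B''$ contains $A$ and satisfies $\pos(B_0,\dot u\cdot B_0)\leq w$. Lemma \ref{lem:borel} shows that $T\subset B_0$, so $\pos(B_0,\dot u\cdot B_0)$ is conjugate to $u$. Proposition \ref{prop:top} now gives (iii).

Finally, suppose that $b>|R|$. By Lemma \ref{lem:roots}, there is an element $a\in A$ on which no root is trivial. Let $m$ be its order, and write $a=\mu(\zeta)$ with $\mu$ a cocharacter of $T$ and $\zeta$ a primitive $m$-th root of unity. We take $L=\mathbb C(z)$, $\tau=\mu(z)$ and $K=\mathbb C(z^m)\simeq\mathcal M_{1,b}$. The element $g=\lambda(\tau)\dot u$ is fixed by $z\mapsto\zeta z$, so it belongs to $G(K)$. The preceding argument applies with the $z$-adic valuation and with the group generated by $a$ in place of $A$.
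\end{proof}

The Mahler systems constructed in this proof have a form of type $v$ only if $v$ satisfies \eqref{eq:star}. In particular, they preserve no proper parabolic subgroup defined over $K$, and outside type $A$ they have no Coxeter form.

\begin{thebibliography}{99}

\bibitem{AM} M.~Albert and A.~Maier, \emph{Additive polynomials for finite groups of Lie type}, Israel J. Math. \textbf{186} (2011), 125--195.

\bibitem{Ar} D.~Arinkin, \emph{Irreducible connections admit generic oper structures}, arXiv:1602.08989.

\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{DPV} A.~Devillers, J.~Parkinson and H.~Van Maldeghem, \emph{Automorphisms and opposition in twin buildings}, J. Aust. Math. Soc. \textbf{94} (2013), 189--201.

\bibitem{DR} A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group actions and rational points on twisted varieties}, J. Algebraic Geom. \textbf{24} (2015), 499--530.

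\bibitem{FKSZ} E.~Frenkel, P.~Koroteev, D.~Sage and A.~Zeitlin, \emph{$q$-opers, $QQ$-systems, and Bethe Ansatz}, J. Eur. Math. Soc. \textbf{26} (2024), 355--405.

\bibitem{FZ} E.~Frenkel and X.~Zhu, \emph{Any flat bundle on a punctured disc has an oper structure}, Math. Res. Lett. \textbf{17} (2010), 27--37.

\bibitem{GLL} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{The index of an algebraic variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem{GKP} M.~Geck, S.~Kim and G.~Pfeiffer, \emph{Minimal length elements in twisted conjugacy classes of finite Coxeter groups}, J. Algebra \textbf{229} (2000), 570--600.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{He07} X.~He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. \textbf{215} (2007), 469--503.

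\bibitem{He15} X.~He, \emph{Centers and cocenters of $0$-Hecke algebras}, Representations of reductive groups, Progr. Math., vol. 312, Birkh\"auser, 2015, pp.~227--240.

\bibitem{HN} X.~He and S.~Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. \textbf{161} (2012), 2945--2967.

\bibitem{HS} P.~Hendriks and M.~Singer, \emph{Solving difference equations in finite terms}, J. Symbolic Comput. \textbf{27} (1999), 239--259.

\bibitem{KM} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem{Mat} B.~H.~Matzat, \emph{Frobenius modules and Galois groups}, Galois theory and modular forms, Kluwer, 2004, pp.~233--267.

\bibitem{Ore} O.~Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

\bibitem{RY} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

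\bibitem{St} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
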